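\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\larc}[1]{\overset{#1}{\frown}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\dd}{\displaystyle}

\begin{document}

\title{A direct proof of the restriction rule for supercharacters\\
of unipotent upper-triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Thiem's restriction rule decomposes the supercharacter of $U_n(q)$ attached to
an arc over the subgroup $U_S$, for any subset $S$ of $\{1,2,\ldots,n\}$.  This
paper derives the full rule from the definition of a supercharacter.  We write
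the character as a sum over a row vector and a column vector, delete the
coordinates outside $S$, and sort the remaining vectors by their first or last
nonzero entry.  The argument uses no recursion, no classification of
superclasses, and no table of character values.
\end{abstract}

\section{Introduction}

The supercharacters of Andr\'e \cite{An95} and Yan \cite{Ya06} are a workable
substitute for the irreducible characters of the group $U_n(q)$ of unipotent
upper-triangular matrices.  They are indexed by labeled set-partitions, and each
is a product of characters attached to single arcs.  Their branching theory
therefore starts with the restriction of one arc.  For the subgroups $U_S$, with
$S\subseteq\{1,2,\ldots,n\}$, this restriction was determined by Thiem
\cite[Theorem 4.5]{Th10}.

The proof in \cite{Th10} has three layers.  The first is the rule of Thiem and
Venkateswaran \cite{TV09} for passing from $U_n(q)$ to $U_{n-1}(q)$, obtained
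from orbit representatives and character formulas for a chain of intermediate
groups.  The second iterates that rule to reach the case where $S$ is an interval
\cite[Proposition 4.4]{Th10}.  The third combines the explicit values of the
supercharacters with another iteration, over the elements missing from $S$.  The
later treatments known to me, such as \cite{BBT13,BT14,LT09,Ly19}, quote the rule
or deduce variants from it.

The purpose of this paper is to replace all three layers by one observation.
Lemma \ref{VectorLemma} writes the character of an arc as a sum over pairs of
vectors, with a normalizing factor that is \emph{the same for every arc}.  Hence
a disjoint union of sets of vectors gives a sum of characters, with no weights to
keep track of.  All four cases of the rule, Theorem \ref{RestrictionRule}, are
then read off from two disjoint unions.

Section \ref{Preliminaries} gives the definitions.  Section \ref{Branching}
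proves the lemma and the theorem, and ends with the extension to parabolic
subgroups.

The closest earlier work in method is that of Yan \cite{Ya06}.  The orbit sum
(\ref{Definition}), which serves as the definition both here and in \cite{Th10},
appears there and, for all algebra groups, in Diaconis and Isaacs \cite{DI08}.
Yan also parametrizes the orbit of an arc by two vectors
\cite[Section 3.4]{Ya06}, and expresses tensor product coefficients as counts of
linear functionals.  Restricting a character by projecting its orbit is a basic
principle of Kirillov's orbit method \cite{Ki62}.  For algebra groups it is used
by Andr\'e \cite{An98}, and Marberg \cite[Section 2.6]{Ma10} gives a formula of
this kind for superinduction.  Bragg and Thiem \cite{BT14} decompose related
modules by sorting a basis of matrices into orbits.  What is added here is the
uniform normalization that comes from summing over vectors rather than over
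functionals, and the resulting proof.

\section{Preliminaries}\label{Preliminaries}

This section fixes notation and recalls the definition of a supercharacter, which
is all that we take from the literature.

\subsection{The subgroups $U_S$}

Fix a prime power $q$.  For $S\subseteq[n]=\{1,2,\ldots,n\}$, let $\fkn_S$ be the
algebra of strictly upper-triangular matrices over $\FF_q$ with rows and columns
indexed by $S$, and let $U_S=1+\fkn_S$.  We regard $U_S$ as a subgroup of
$U_n=U_{[n]}$ by padding the elements of $\fkn_S$ with zeros.

For $T\subseteq [n]$, write $T_{>j}=\{t\in T\mid t>j\}$, and similarly for the
other inequalities.  Let $(j,k)$ and $[j,k]$ be the open and closed intervals of
integers.  By inclusion--exclusion,
\begin{equation}\label{Count}
|T_{>j}|+|T_{<k}|=|T|+|T\cap(j,k)|\qquad\text{for $j<k$.}
\end{equation}

\subsection{Supercharacters}

Fix a nontrivial character $\vartheta$ of the additive group of $\FF_q$.  The
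group $U_S$ acts on both sides of the dual space $\fkn_S^*$ by
$(g\lambda h)(X)=\lambda(g^{-1}Xh^{-1})$.  The \emph{supercharacter} of
$\lambda\in\fkn_S^*$ is
\begin{equation}\label{Definition}
\chi^\lambda(u)=\frac{|\lambda U_S|}{|U_S\lambda U_S|}
\sum_{\mu\in U_S\lambda U_S}\vartheta\big(\mu(u-1)\big),\qquad u\in U_S.
\end{equation}
For $j<k$ in $S$ and $a\in\FF_q^\times$, the character
$\chi^{\langle j\larc{a}k\rangle_S}$ of the \emph{arc} $j\larc{a}k$ is the
supercharacter of the functional $X\mapsto aX_{jk}$.  We shorten the subscript
$[n]$ to $n$, and write $\One$ for the trivial character.

\section{Branching rules}\label{Branching}

This section expresses the characters of arcs as sums over vectors, and then
restricts those sums.

\subsection{Arcs as sums over vectors}

Fix $S\subseteq[n]$.  For a set $A$ of row vectors and a set $B$ of column
vectors in $\FF_q^S$, define a function on $U_S$ by
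$$\Theta_S(A,B)(u)=q^{-|S|}\sum_{x\in A,\ y\in B}\vartheta\big(x(u-1)y\big).$$
It is additive over disjoint unions in each argument.  For $j,k\in S$ and
$b,c\in\FF_q^\times$, let
\begin{align*}
R_j^b&=\{\text{row vectors in $\FF_q^S$ whose first nonzero entry is $b$, in position $j$}\},\\
C_k^c&=\{\text{column vectors in $\FF_q^S$ whose last nonzero entry is $c$, in position $k$}\}.
\end{align*}
For $i\in[n]$, let $R_{>i}$ and $R_{\geq i}$ be the spaces of row vectors in
$\FF_q^S$ that vanish outside $S_{>i}$ and $S_{\geq i}$, respectively.  Define
the spaces $C_{<i}$ and $C_{\leq i}$ of column vectors in the same way.

\begin{lemma}\label{VectorLemma}
Let $i\in[n]$, $j,k\in S$ and $b,c\in\FF_q^\times$.  Then
\begin{enumerate}
\item[(a)] $\Theta_S(R_j^b,C_k^c)=\chi^{\langle j\larc{bc}k\rangle_S}$ if $j<k$;
\item[(b)] $\Theta_S(R_{\geq k},C_k^c)=\Theta_S(R_j^b,C_{\leq j})
=\Theta_S(R_{>i},C_{\leq i})=\One$.
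\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\lambda(X)=bcX_{jk}$ and $m=|S\cap(j,k)|$.  The orbit $\lambda U_S$
consists of the functionals
$$X\longmapsto\lambda(Xh)=bc\Big(X_{jk}+\sum_{r\in S\cap(j,k)}X_{jr}h_{rk}\Big),
\qquad h\in U_S,$$
so it has $q^m$ elements.  An average over an orbit equals the average over the
acting group.  Thus, by (\ref{Definition}), $\chi^\lambda(1+X)$ is $q^m$ times
the average of $\vartheta(\lambda(gXh))$ over $g,h\in U_S$.  Now
$\lambda(gXh)=xXy$, where $x$ is $b$ times row $j$ of $g$ and $y$ is $c$ times
column $k$ of $h$.  The pair $(x,y)$ runs uniformly over $R_j^b\times C_k^c$,
which has $q^{|S|+m}$ elements by (\ref{Count}).  Each pair therefore has weight
$q^m/q^{|S|+m}=q^{-|S|}$.

(b) Each of the three sums runs over exactly $q^{|S|}$ pairs $(x,y)$.  For these
pairs $x_ry_s\neq0$ forces $r\geq s$, so $xXy=\sum_{r<s}x_rX_{rs}y_s=0$ for all
$X\in\fkn_S$.
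\end{proof}

\subsection{Restrictions}

\begin{thm}[Thiem {\cite[Theorem 4.5]{Th10}}]\label{RestrictionRule}
Suppose that $S\subseteq[n]$, $1\leq i<l\leq n$ and $a\in\FF_q^\times$, and put
$d=|(i,l)\setminus S|$.  Then
$$\Res^{U_n}_{U_S}(\chi^{\langle i\larc{a}l\rangle_n})=q^d\cdot
\begin{cases}
\chi^{\langle i\larc{a}l\rangle_S}, & \text{if $i,l\in S$,}\\[1ex]
\dd\One+\sum_{\substack{j\in S\cap(i,l)\\ b\in\FF_q^\times}}
\chi^{\langle j\larc{b}l\rangle_S}, & \text{if $i\notin S$, $l\in S$,}\\[1ex]
\dd\One+\sum_{\substack{k\in S\cap(i,l)\\ b\in\FF_q^\times}}
\chi^{\langle i\larc{b}k\rangle_S}, & \text{if $i\in S$, $l\notin S$,}\\[1ex]
\dd\big(|S\cap[i,l]|(q-1)+1\big)\One+(q-1)\hspace{-.4cm}
\sum_{\substack{i<j<k<l\\ j,k\in S,\ b\in\FF_q^\times}}\hspace{-.4cm}
\chi^{\langle j\larc{b}k\rangle_S}, & \text{if $i,l\notin S$.}
\end{cases}$$
\end{thm}

\begin{proof}
Lemma \ref{VectorLemma}(a), applied to the set $[n]$, gives
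\begin{equation}\label{FullSum}
\chi^{\langle i\larc{a}l\rangle_n}(u)=q^{-n}\sum_{x,y}\vartheta\big(x(u-1)y\big),
\end{equation}
where $x=(0,\ldots,0,a,*,\ldots,*)$ has its $a$ in position $i$, and
$y=(*,\ldots,*,1,0,\ldots,0)^{\mathsf T}$ has its $1$ in position $l$.  For
$u\in U_S$ the summand does not involve the coordinates in $T=[n]\setminus S$, so
we delete them.  By (\ref{Count}) this removes $|T_{>i}|+|T_{<l}|=n-|S|+d$ of the
free entries $*$, each of which contributes a factor $q$.  Hence
\begin{equation}\label{Deletion}
\Res^{U_n}_{U_S}(\chi^{\langle i\larc{a}l\rangle_n})=q^d\,\Theta_S(A,B),\qquad
A=\begin{cases}R_i^a, & i\in S,\\ R_{>i}, & i\notin S,\end{cases}\qquad
B=\begin{cases}C_l^1, & l\in S,\\ C_{<l}, & l\notin S.\end{cases}
\end{equation}
Case 1 is now Lemma \ref{VectorLemma}(a).

For the other cases, sort rows by their first nonzero entry and columns by their
last:
$$R_{>i}=R_{\geq k}\ \sqcup
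\bigsqcup_{\substack{j\in S\cap(i,k)\\ b\in\FF_q^\times}}R_j^b
\quad\text{for any $k\in S_{>i}$,}\qquad\qquad
C_{<l}=C_{\leq i}\ \sqcup
\bigsqcup_{\substack{k\in S\cap(i,l)\\ c\in\FF_q^\times}}C_k^c.$$
By the first union and the lemma, for all $k\in S_{>i}$ and $c\in\FF_q^\times$,
\begin{equation}\label{OneEnd}
\Theta_S(R_{>i},C_k^c)=\One+
\sum_{\substack{j\in S\cap(i,k)\\ b\in\FF_q^\times}}
\chi^{\langle j\larc{b}k\rangle_S},
\end{equation}
where we have renamed $bc$ as $b$.  Taking $k=l$ and $c=1$ gives Case 2.  By the
second union and the lemma, for either value of $A$,
$$\Theta_S(A,C_{<l})=\One+
\sum_{\substack{k\in S\cap(i,l)\\ c\in\FF_q^\times}}\Theta_S(A,C_k^c).$$
In Case 3 the summands are $\chi^{\langle i\larc{ac}k\rangle_S}$, and $ac$ runs
over $\FF_q^\times$, as required.  In Case 4 they are given by (\ref{OneEnd}).
Each of the $|S\cap[i,l]|$ values of $k$ then contributes $q-1$ copies of the
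right side of (\ref{OneEnd}), and the total is the stated formula.
\end{proof}

\noindent\textbf{Example.}  Let $n=7$, $S=\{2,4,5\}$, $i=1$ and $l=7$, so that
$d=2$ and both $A$ and $B$ are all of $\FF_q^S$.  The zero column contributes
$\One$ to $\Theta_S(A,B)$.  For each $c\in\FF_q^\times$, the other columns
contribute as follows:
$$(c,0,0)^{\mathsf T}:\ \One,\qquad
(*,c,0)^{\mathsf T}:\ \One+\sum_{b\in\FF_q^\times}\chi^{\langle2\larc{b}4\rangle_S},\qquad
(*,*,c)^{\mathsf T}:\ \One+\sum_{b\in\FF_q^\times}
\big(\chi^{\langle2\larc{b}5\rangle_S}+\chi^{\langle4\larc{b}5\rangle_S}\big).$$
Adding these gives
$$\Res^{U_7}_{U_S}(\chi^{\langle1\larc{a}7\rangle_7})
=q^2\Big((3q-2)\One+(q-1)\sum_{b\in\FF_q^\times}
\big(\chi^{\langle2\larc{b}4\rangle_S}+\chi^{\langle2\larc{b}5\rangle_S}
+\chi^{\langle4\larc{b}5\rangle_S}\big)\Big).$$
The right side has degree $q^2\big(3q-2+(q-1)^2(q+2)\big)=q^5$, as it must.

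\medskip

\noindent\textbf{Remark.}  The rule for an interval \cite[Proposition 4.4]{Th10},
and the one-arc case of the rule in \cite{TV09}, are special cases of Theorem
\ref{RestrictionRule}.  They are inputs to the original proof, but here they are
consequences.

\medskip

The same sum gives the passage to parabolic subgroups
\cite[Proposition 4.3]{Th10}.  For a set-partition $K=K_1\cup\cdots\cup K_r$ of
$[n]$, the \emph{parabolic subgroup} $U_K$ is
$U_{K_1}\times\cdots\times U_{K_r}\subseteq U_n$.

\begin{cor}
Let $1\leq i<l\leq n$ and $a\in\FF_q^\times$, and let $\psi_S$ denote the
character to the right of the brace in Theorem \ref{RestrictionRule}.  Then
$$\Res^{U_n}_{U_K}(\chi^{\langle i\larc{a}l\rangle_n})
=\psi_{K_1}\times\psi_{K_2}\times\cdots\times\psi_{K_r}.$$
\end{cor}

\begin{proof}
If $u=(u_1,\ldots,u_r)\in U_K$, then
$x(u-1)y=\sum_t x|_{K_t}\,(u_t-1)\,y|_{K_t}$.  The conditions on $x$ and $y$ in
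(\ref{FullSum}) are imposed one coordinate at a time, and
$q^{-n}=\prod_tq^{-|K_t|}$.  So (\ref{FullSum}) factors over the parts of $K$.
The factor for the part $S=K_t$ is $\Theta_S(A,B)(u_t)$, with $A$ and $B$ as in
(\ref{Deletion}), and this equals $\psi_{K_t}(u_t)$.
\end{proof}

\end{document}
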